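\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\def\cF{{\mathcal F}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Almost linear kernels for disjoint cycles in digraphs\\
with bounded independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For digraphs with independence number $\alpha$, the known kernels for finding
$k$ disjoint cycles, or $k$ vertices meeting all cycles, have polynomial size,
but the degree of the polynomial grows with $\alpha$. We prove that
$k^{1+o(1)}$ vertices suffice for every fixed $\alpha$. The same holds when
only cycles of length at least $q$ are counted. For multipartite tournaments
we lower the bound from $O(k^3)$ to $k^{2+o(1)}$, and we show that no smaller
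exponent is possible for induced subdigraphs that preserve the feedback vertex
number.
\end{abstract}

\section{Introduction}

Our digraphs are finite, with no loops or repeated edges; $2$-cycles are
allowed. Paths and cycles are directed, and \emph{disjoint} means having no
common vertex. The \emph{independence number} is the maximum size of a vertex
set spanning no edge. Logarithms have base $2$.

Fix an integer $q\ge2$. A cycle is \emph{long} if its length is at least $q$,
and a \emph{transversal} is a vertex set meeting every long cycle. Let $\nu(D)$
be the maximum number of disjoint long cycles in a digraph $D$, and let
$\tau(D)$ be the minimum size of a transversal. When $q=2$, a transversal is a
\emph{feedback vertex set}. When $q\ge3$ and $D$ is a tournament, $\nu(D)$ is
the maximum number of disjoint $q$-cycles, since strong tournaments are
pancyclic~\cite{Moon}.

Ma, West, and Yan~\cite{MWY} completed the proof of Lichiardopol's conjecture
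that minimum outdegree $(q-1)k-1$ forces $k$ disjoint $q$-cycles in a
tournament. We consider a different question: how
small a part of a digraph determines $\nu$ and $\tau$, and can that part be
found efficiently?

Call a vertex set $K$ a \emph{core} of $D$ if the induced subdigraph $D[K]$
satisfies $\nu(D[K])=\nu(D)$ and $\tau(D[K])=\tau(D)$. A core contains every
minimum transversal, since deleting a vertex of a minimum transversal lowers
$\tau$. A \emph{kernel} for a problem with parameter $k$ is a polynomial-time
reduction to an equivalent instance whose size is bounded in terms of $k$;
see~\cite{Book}. In the classes studied here, an algorithm for finding small
cores gives kernels for both of the questions ``$\nu(D)\ge k$?'' and
``$\tau(D)\le k$?''.

When only cycles of bounded length matter, the standard bounds come from a
theorem on set systems.

\begin{theorem}[\rm\cite{AK1,AK2}]\label{AK}
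For families of sets of size at most $d$, the problem of finding $k$ disjoint
members and the problem of finding $k$ elements meeting all members have
kernels with $O(k^{d-1})$ elements.
\end{theorem}

The resulting exponent is $2\alpha$ for cycles in digraphs with independence
number $\alpha$. It is $q-1$ for $q$-cycles in tournaments and $3$ for cycles
in bipartite or multipartite tournaments. Kernels for feedback problems in
digraphs with bounded independence number were studied by Bang-Jensen,
Maddaloni, and Saurabh~\cite{BMS} and, for edge deletion, by Lochet
et al.~\cite{Lochet}. Their exponents also grow with $\alpha$.

Much more is known for triangles in tournaments. Fomin et al.~\cite{FLLSTZ}
reduced the bound $O(k^2)$ to $O(k^{3/2})$. Bessy, Bougeret, Thilikos, and
Wiederrecht then obtained the result closest to ours.

\begin{theorem}[\rm\cite{BBTW}]\label{BBTW}
In tournaments, triangle packing and feedback vertex set have kernels with
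$k^{1+O(1)/\sqrt{\log k}}$ vertices.
\end{theorem}

Whether the exponent in Theorem~\ref{AK} must depend on $d$ was a long-standing
question~\cite[p.~470]{Book}; see~\cite{Lossy} for its history. Sheng and
Xiao~\cite{SX} recently announced a kernel with a near-linear number of elements
for the hitting problem. The output of such a kernel is a set system, which
need not come from a digraph. Deleting elements cannot achieve such a bound,
since $\tau$-critical $d$-uniform hypergraphs can have $\Omega(\tau^{d-1})$
vertices~\cite{GLT}. The corresponding question for cycles is therefore a
separate one.

\begin{problem}\label{Prob}
Is there a constant $c$ such that, for all fixed $\alpha$ and $q$, packing and
hitting long cycles in digraphs with independence number at most $\alpha$ have
kernels with $O(k^c)$ vertices?
\end{problem}

We show that every $c>1$ works.

\begin{theorem}\label{ThA}
Fix $\alpha\ge1$ and $q\ge2$, and let $m=(\alpha+1)q-1$. Given a digraph $D$
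with independence number at most $\alpha$ and $\nu(D)=k\ge1$, a deterministic
polynomial-time algorithm finds a core of size at most
$$k\cdot 2^{O\left((\log 2k)^{1-1/m}\right)}=k^{1+o(1)}.$$
The implied constants depend only on $\alpha$ and $q$.
\end{theorem}

To obtain the kernels with parameter $k$, greedily choose a maximal family of
disjoint long cycles of length at most $m$. By Lemma~\ref{basic}(a), its
vertices form a transversal. If the family has more than $k$ members, then both
questions are answered. Otherwise $\nu(D)\le mk$, and we output the subdigraph
induced by the core.

The exponent in Theorem~\ref{ThA} is optimal up to the term $o(1)$, since a
core contains $k$ disjoint cycles. The kernels can be written with
$k^{2+o(1)}$ bits. For packing with $q\le3$ this exponent is also optimal unless
$\mathrm{NP}\subseteq\mathrm{coNP/poly}$, since Bessy, Bougeret, and
Thiebaut~\cite{BBTh} excluded $O(k^{2-\varepsilon})$ bits for tournaments under
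that hypothesis.

Our method also applies to \emph{semicomplete multipartite digraphs}, whose
independence number is unbounded. In such a digraph the vertices are divided
into \emph{parts}, and two vertices are adjacent if and only if they lie in
different parts. Multipartite tournaments are the case with no $2$-cycles.

\begin{theorem}\label{ThB}
Let $q=2$. Given a semicomplete multipartite digraph $D$ with $\nu(D)=k\ge1$, a
deterministic polynomial-time algorithm finds a core of size at most
$$k^2\cdot 2^{O\left((\log 2k)^{3/4}\right)}=k^{2+o(1)}.$$
\end{theorem}

Here $\nu\le\tau\le4\nu$, so the next result shows that the exponent $2$ cannot
be lowered.

\begin{theorem}\label{ThC}
Let $q=2$. For $s\ge3$, some bipartite tournament $D$ has $\tau(D)=2s-1$, while
every induced subdigraph with the same value of $\tau$ has at least $s^2$
vertices.
\end{theorem}

We do not obtain linear kernels, which were asked for in~\cite{FLLSTZ} in the
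case of tournaments. For triangles in tournaments, Theorem~\ref{BBTW} has a
smaller error term than Theorem~\ref{ThA}.

\section{Structure of the Proof}

Our proof resembles an argument introduced for $3$-cycles by Bang-Jensen, Bessy, and
Thomass\'e~\cite{BBT} and developed for $q$-cycles in~\cite{MWY}. One proves
that the desired family of cycles uses few vertices outside a fixed set. Part
of a cycle that has more completions than this number can then be completed
without disturbing the other cycles. In~\cite{MWY} the bound is $3q-6$, and it
is carried through an induction on $k$.

We prove such a bound for each member of a nested sequence of sets, by
induction along the sequence. Completions are stored in successive layers. The
layers grow by a constant factor at each step, while the number of solution
vertices beyond a layer falls by a much larger factor. As in~\cite{BBTW}, the
initial set consists of the vertices of a maximal family of disjoint cycles.

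When $uv$ is an edge, $u$ is a \emph{predecessor} of $v$ and $v$ is a
\emph{successor} of $u$. A \emph{link} from $x$ to $x'$ is a path
$\la y_1,\dots,y_s\ra$ with $s\ge1$ that avoids $x$ and $x'$, where $xy_1$ and
$y_sx'$ are edges. We allow $x=x'$.

A \emph{layering of depth $J$} of a digraph $D$ has three ingredients.
\begin{itemize}
\item There is a partition of $V(D)$ into sets $L_0,\dots,L_{J+1}$, which may
be empty. A vertex of $L_i$ has \emph{level} $i$.
\item Each vertex $x$ of level at most $J$ \emph{owns} two \emph{requests},
written $(x,*)$ and $(*,x)$. Some ordered pairs $(x,x')$ with $x,x'\in L_0$ may
also be requests; the owner of $(x,x')$ is $x$.
\item For $i<j\le J$, each request whose owner has level $i$ has a list of
$2^{j-i}$ subsets of $L_j$. These are its \emph{kits} in $L_j$. A kit may be
empty.
\end{itemize}
We require the following properties.
\begin{itemize}
\item[(L1)] $L_0$ is a transversal.
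\item[(L2)] No vertex lies in two kits.
\item[(L3)] Let $1\le h\le J$, and let $x$ and $x'$ have levels less than $h$.
Suppose that some link from $x$ to $x'$ has $s$ vertices, all of level greater
than $h$. Choose any one kit in $L_h$ for each of $(x,*)$ and $(*,x')$, and
also for $(x,x')$ if it is a request. Then the union of the chosen kits
contains a link from $x$ to $x'$ with at least $\min\{s,q-1\}$ vertices.
\end{itemize}

Say that $D$ is \emph{$m$-bounded} if the vertex set of every long cycle
contains a long cycle of length at most $m$. A cycle \emph{reaches level $j$}
if it has a vertex of level at least $j$. Given $m\ge2$ and $f\ge1$, put
\begin{equation}\label{param}
\beta=\left\lceil(\log 2f)^{1/m}\right\rceil,\quad B=\beta+m+2,\quad
j_0=B^{m-1},\quad J=j_0+\left\lceil\frac{\log 2f}{\beta}\right\rceil .
\end{equation}
For fixed $m$ we have $J=O((\log 2f)^{1-1/m})$. Both upper bounds follow from
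the next theorem.

\begin{theorem}\label{ThD}
Let $D$ be an $m$-bounded digraph having a layering of depth $J$ with
$|L_0|=f$, where $J$ is given by \eqref{param}.

(a) There is a family of $\nu(D)$ disjoint long cycles in which, for
$0\le j\le J+1$, at most $f2^{-\beta(j-j_0)}$ cycles reach level $j$.

(b) For $0\le j\le J+1$, every minimum transversal has at most
$f2^{-\beta(j-j_0)}$ vertices of level at least $j$.
\end{theorem}

We first deduce from it that the last layer can be discarded.

\begin{lemma}\label{core}
Under the hypotheses of Theorem~\ref{ThD}, the set $K=L_0\cup\dots\cup L_J$ is
a core.
\end{lemma}

\begin{proof}
When $j=J+1$, the bounds in Theorem~\ref{ThD} are at most $1/2$. Hence
$\nu(D[K])=\nu(D)$, and no minimum transversal meets $L_{J+1}$.

Let $v\in L_{J+1}$. If $\tau(D-v)<\tau(D)$, then adding $v$ to a minimum
transversal of $D-v$ gives a minimum transversal of $D$ containing $v$. This is
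impossible, so $\tau(D-v)=\tau(D)$. The digraph $D-v$ is $m$-bounded, and the
same kits give it a layering. We may therefore delete the vertices of $L_{J+1}$
one at a time without changing $\tau$.
\end{proof}

Our layerings are all built in the same way. After choosing $L_0$, we maintain
a \emph{pool} $Q$, initially $V(D)-L_0$. In stage $j$, for $1\le j\le J$, we
form the required kits in $L_j$ one at a time. Each kit is a subset of the
current pool and is removed from the pool at once. The layer $L_j$ is the union
of the kits formed in stage $j$, and $L_{J+1}$ is the final pool. Thus (L2)
always holds.

\begin{lemma}\label{size}
Suppose that in this construction the vertices of $L_0$ own $N$ requests, and
every kit has at most $\kappa$ vertices, where $\kappa\ge1$. Then both the
number of kits and $|L_1\cup\dots\cup L_J|$ are at most $N(4\kappa+2)^J$.
\end{lemma}

\begin{proof}
Let $t_j$ be the number of kits in $L_j$, so $t_1=2N$. For $j\ge1$, the
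vertices of $L_j$ own at most $2\kappa t_j$ requests. Each of these has two
kits in $L_{j+1}$, and each earlier request has twice as many kits in $L_{j+1}$
as in $L_j$. Hence $t_{j+1}\le(4\kappa+2)t_j$. Summing yields
$\kappa\sum_{j=1}^Jt_j\le N(4\kappa+2)^J$.
\end{proof}

We prove Theorem~\ref{ThD} in Section~\ref{SecL}. It then remains to find kits
of bounded size satisfying (L3). We do this for bounded independence number in
Section~\ref{SecA} and for multipartite digraphs in Section~\ref{SecB}.

\section{Cycles in a Layering}\label{SecL}

Throughout this section, $D$ and its layering are as in Theorem~\ref{ThD}. Fix
a vertex set $S$ and an integer $j$ with $j_0<j\le J+1$. For an integer $w$
with $1\le w\le(j+1)/B$, call a request \emph{$w$-blocked} if its owner has
level at most $j+1-Bw$ and all its kits in $L_{j-w}$ meet $S$. These kits are
defined, since $0\le j+1-Bw<j-w\le J$. A request is \emph{blocked} if it is
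$w$-blocked for some such $w$. Sums over $w$ below are taken over this range.

\begin{lemma}\label{count}
The number of blocked requests is at most
$2\sum_w2^{-(B-1)w}\,|S\cap L_{j-w}|$.
\end{lemma}

\begin{proof}
A $w$-blocked request has at least $2^{(j-w)-(j+1-Bw)}=2^{(B-1)w-1}$ kits in
$L_{j-w}$. Each of them contains a vertex of $S$, and by (L2) no vertex is
counted twice.
\end{proof}

The next lemma uses the bound on cycle length. A cycle with few vertices that
starts in $L_0$ and reaches a high level must skip many consecutive layers, and
we reroute it through one of them.

\begin{lemma}\label{reroute}
Let $C$ be a long cycle of length at most $m$ that reaches level $j$. If no
vertex of $C$ owns a blocked request, then there is a long cycle $C'$ that does
not reach level $j$ and satisfies $V(C')\cap S\subseteq V(C)$.
\end{lemma}

\begin{proof}
Give a vertex of level $i$ the \emph{value} $j+1-\min\{i,j\}$. The value $1$
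occurs on $C$ by hypothesis, and the value $j+1$ occurs by (L1). At most $m$
distinct values occur, and $j+1>B^{m-1}$. Hence, in the increasing list of
these values, some value $w$ is followed by a value that is at least $Bw$. In
particular, $1\le w\le(j+1)/B$.

Let $h=j-w$. Call a vertex of $C$ \emph{deep} if its value is at most $w$, and
\emph{shallow} otherwise. Both kinds occur. Deep vertices have level greater
than $h$. Shallow vertices have level at most $j+1-Bw$, which is less than $h$.

Consider a maximal path $P$ of deep vertices along $C$, with $s$ vertices. It
is a link from a shallow vertex $x$ to a shallow vertex $x'$. None of the
requests named in (L3) is $w$-blocked, so each of them has a kit in $L_h$
avoiding $S$. By (L3), the union of these kits contains a link $P'$ from $x$ to
$x'$ with at least $\min\{s,q-1\}$ vertices.

Different paths $P$ have different vertices $x$ and different vertices $x'$, so
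they use different requests. By (L2), the links $P'$ are pairwise disjoint.
They lie in $L_h$, so they avoid the shallow vertices. Replacing every $P$ with
its $P'$ therefore produces a cycle $C'$.

All vertices of $C'$ have level at most $h$, and those outside $C$ avoid $S$.
If some $P$ has at least $q-1$ vertices, then so does its replacement, and $C'$
also has a shallow vertex. Otherwise no path is shortened. In both cases $C'$
is long.
\end{proof}

\begin{lemma}\label{recur}
If the numbers $u_0,\dots,u_{J+1}$ lie between $0$ and $f$ and satisfy
\begin{equation}\label{rec}
u_j\le 2m\sum_w2^{-(B-1)w}u_{j-w}\qquad\text{for } j_0<j\le J+1,
\end{equation}
then $u_j\le f2^{-\beta(j-j_0)}$ for all $j$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j\le j_0$ the claimed bound is at least $f$. For
$j>j_0$, note that $2^{B-1}=2^{m+1}2^\beta\ge4m2^\beta$. The induction
hypothesis now yields
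$$
u_j\le 2m\sum_{w\ge1}(4m2^\beta)^{-w}f2^{-\beta(j-w-j_0)}
=\frac{2m}{4m-1}\,f2^{-\beta(j-j_0)}\le f2^{-\beta(j-j_0)}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThD}]
(a) Since $D$ is $m$-bounded, it has a family of $\nu(D)$ disjoint long cycles
of length at most $m$. Among such families, choose $\cF$ to minimize the sum,
over its cycles, of the highest level on the cycle. Let $S$ be the set of
vertices covered by $\cF$, and let $u_j$ be the number of cycles in $\cF$ that
reach level $j$. By (L1), $u_j\le f$.

Fix $j$ with $j_0<j\le J+1$, and let $C\in\cF$ reach level $j$. Suppose that no
vertex of $C$ owns a blocked request. The cycle $C'$ from Lemma~\ref{reroute}
is then disjoint from the other members of $\cF$. Its vertex set contains a
long cycle of length at most $m$ that does not reach level $j$. Replacing $C$
with this cycle contradicts the choice of $\cF$.

Thus each cycle counted by $u_j$ contains the owner of a blocked request. The
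cycles are disjoint, so there are at least $u_j$ blocked requests. Since
$|S\cap L_{j-w}|\le mu_{j-w}$, Lemma~\ref{count} gives \eqref{rec}, and
Lemma~\ref{recur} applies.

\medskip
(b) Let $S$ be a minimum transversal, and let $u_j$ be the number of vertices
in $S$ with level at least $j$. By (L1), $u_j\le|S|\le f$. Fix $j$ with
$j_0<j\le J+1$. Let $S'$ consist of the vertices of $S$ with level less than
$j$ and the owners of all blocked requests.

We claim that $S'$ is a transversal. If not, then some long cycle $C$ of length
at most $m$ avoids $S'$. Since $C$ meets $S$, it reaches level $j$. No vertex
of $C$ owns a blocked request, so Lemma~\ref{reroute} provides a long cycle
$C'$. A vertex in $V(C')\cap S$ would lie on $C$ and have level less than $j$,
so it would belong to $V(C)\cap S'$. Hence $C'$ avoids $S$, a contradiction.

It follows that $|S'|\ge|S|$, so there are at least $u_j$ blocked requests.
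Since $|S\cap L_{j-w}|\le u_{j-w}$, Lemma~\ref{count} again gives \eqref{rec},
and Lemma~\ref{recur} completes the proof.
\end{proof}

\section{The Case of Bounded Independence Number}\label{SecA}

We need three elementary facts. The third uses Bondy's theorem~\cite{Bondy}: a
strongly connected digraph with at least two vertices has a cycle whose length
is at least the chromatic number of the underlying graph.

\begin{lemma}\label{basic}
Let $H$ be a digraph with independence number at most $\alpha$.

(a) $H$ is $m$-bounded for $m=(\alpha+1)q-1$.

(b) If $H$ has no long cycle, then a shortest path between two given vertices
has at most $\alpha q$ vertices.

(c) If $H$ has no long cycle, then one can find in polynomial time a set $Z$
with $|Z|\le\alpha^2q$ such that every vertex outside $Z$ has a predecessor in
$Z$. The same holds with ``successor'' in place of ``predecessor''.
\end{lemma}

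\begin{proof}
(a) On a cycle $C$ of length at least $(\alpha+1)q$, choose $\alpha+1$ vertices
whose distances along $C$ are all at least $q$, in both directions. Two of them
are joined by an edge $uv$. This edge and the part of $C$ from $v$ to $u$ form
a long cycle shorter than $C$. Repeating the step proves (a).

\medskip
(b) If the path has more than $\alpha q$ vertices, then two of the vertices in
positions $0,q,\dots,\alpha q$ are adjacent. A forward edge shortens the path,
and a backward edge completes a long cycle.

\medskip
(c) By Bondy's theorem, every strongly connected subdigraph of $H$ has
chromatic number less than $q$, and hence it has at most $\alpha q$ vertices.
Take a strong component $A$ that no edge enters. Put $A$ into $Z$, delete $A$
and all its successors, and repeat in the remaining digraph until no vertex is
left.

Every vertex outside $Z$ was deleted as a successor of a vertex in $Z$. No edge
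joins two of the chosen components, so there are at most $\alpha$ of them.
Hence $|Z|\le\alpha^2q$. Reversing all edges gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThA}]
Choose a maximal family of disjoint long cycles of length at most $m$, and let
$L_0$ be its vertex set. This takes polynomial time, since $m$ is fixed. By
Lemma~\ref{basic}(a), $L_0$ is a transversal, so (L1) holds and the pool never
contains a long cycle. With $f=|L_0|$, we have $1\le f\le mk$. Define $J$ by
\eqref{param}.

We use only requests of the forms $(x,*)$ and $(*,x)$. In each stage, we form
all kits for requests $(x,*)$ before any kit for a request $(*,x)$. The kits
are defined as follows, where $Q$ is the current pool.

\medskip
{\bf Kits for $(x,*)$.} For $1\le t\le q-1$, a \emph{$t$-route} is a path in
$D[Q]$ that starts at a successor of $x$ and has at least $t$ vertices. Let
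$O_t$ be the set of last vertices of $t$-routes.

Each $z\in O_t$ ends a $t$-route with at most $(\alpha+1)q$ vertices. To see
this, keep the first $t$ vertices of any $t$-route ending at $z$. Continue from
the $t$th vertex to $z$ by a shortest path in $D[Q]$ avoiding the first $t-1$
vertices, and apply Lemma~\ref{basic}(b). By trying all choices for the first
$t$ vertices, we compute $O_t$ and these routes in polynomial time.

By Lemma~\ref{basic}(c), there is a set $Z_t\subseteq O_t$ of size at most
$\alpha^2q$ such that every vertex of $O_t-Z_t$ has a predecessor in $Z_t$. For
each $t$ and each $z\in Z_t$, select one $t$-route ending at $z$ with at most
$(\alpha+1)q$ vertices. The kit is the set of all vertices on the selected
routes.

\medskip
{\bf Kits for $(*,x)$.} Let $I$ be the set of predecessors of $x$ in $Q$. The
kit is a set $Z'\subseteq I$ of size at most $\alpha^2q$ such that every vertex
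of $I-Z'$ has a successor in $Z'$. It exists by Lemma~\ref{basic}(c).

\medskip
We verify (L3). Let $\la y_1,\dots,y_s\ra$ be a link from $x$ to $x'$ whose
vertices have levels greater than $h$. These vertices remain in the pool
throughout stage $h$. Let $Z$ and $Z'$ be kits in $L_h$ for $(x,*)$ and
$(*,x')$, respectively, and let $t=\min\{s,q-1\}$.

When $Z'$ was formed, $y_s$ was a predecessor of $x'$ in the pool. Since
$y_s\notin Z'$, it has a successor $z'\in Z'$. The kit $Z$ was formed before
$Z'$, so $z'$ was then still in the pool. At that time
$\la y_1,\dots,y_s,z'\ra$ was a $t$-route, and hence $z'\in O_t$. Since
$z'\notin Z$ and $Z_t\subseteq Z$, the vertex $z'$ has a predecessor
$z\in Z_t$. The selected $t$-route ending at $z$, followed by $z'$, is a link
from $x$ to $x'$ in $Z\cup Z'$ with more than $t$ vertices. This proves (L3).

Every kit has at most $\kappa=\alpha^2(\alpha+1)q^3$ vertices, and the vertices
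of $L_0$ own $2f$ requests. By Lemmas~\ref{core} and~\ref{size}, the set
$L_0\cup\dots\cup L_J$ is a core of size at most $f+2f(4\kappa+2)^J$. Since
$f\le mk$ and $J=O((\log 2f)^{1-1/m})$, this is the claimed bound. The number
of kits is polynomial in $f$, and each is found in polynomial time.
\end{proof}

\section{The Case of Multipartite Digraphs}\label{SecB}

In this section $q=2$. A semicomplete multipartite digraph has no vertex that
is nonadjacent to both ends of an edge. Hence its induced paths have at most
three vertices, and its induced cycles have at most four. A shortest cycle
within a given vertex set is induced, so these digraphs are $4$-bounded.

Lemma~\ref{basic}(c) is not available here, because the parts may be large.
Requests for pairs of vertices in $L_0$ take its place.

\begin{proof}[Proof of Theorem~\ref{ThB}]
Let $L_0$ be the vertex set of a maximal family of disjoint cycles of length at
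most $4$. It is a transversal of size $f$, where $1\le f\le4k$. Define $J$ by
\eqref{param} with $m=4$. We make every ordered pair $(x,x')$ with
$x,x'\in L_0$ a request, including those with $x=x'$.

Order the acyclic digraph $D-L_0$ so that every edge goes from an earlier
vertex to a later one. Any two of its vertices in different parts are joined by
an edge from the earlier to the later. The shortest paths used below lie in
this acyclic digraph, so they are induced and have at most three vertices.
Again $Q$ denotes the current pool.

\medskip
{\bf Kits for $(x,x')$.} The kit is the vertex set of a shortest link from $x$
to $x'$ in $Q$. It is empty if there is no such link.

\medskip
{\bf Kits for $(x,*)$.} Let $O$ be the set of last vertices of paths in $D[Q]$
that start at a successor of $x$. Let $z_1$ be the earliest vertex in $O$, and
let $z_2$ be the earliest vertex in $O$ outside the part containing $z_1$. For
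each $z_i$ that exists, take a shortest such path ending at $z_i$. The kit is
the union of the vertex sets of these paths.

\medskip
{\bf Kits for $(*,x)$.} These are defined in the same way after reversing all
edges and the order.

\medskip
To verify (L3), let $\la y_1,\dots,y_s\ra$ be a link from $x$ to $x'$ that
remains in the pool throughout stage $h$. If $x,x'\in L_0$, then every kit for
$(x,x')$ in $L_h$ is the vertex set of a link from $x$ to $x'$.

Suppose next that $x'\notin L_0$, and consider any kit for $(x,*)$ in $L_h$.
When it was formed, $y_s$ belonged to $O$. Since $y_sx'$ is an edge, $y_s$ is
earlier than $x'$ and lies in a different part. If $z_1$ and $x'$ lie in
different parts, then $z_1x'$ is an edge, since $z_1$ is no later than $y_s$.
Otherwise $y_s$ is outside the part containing $z_1$. Now $z_2$ exists, is no
later than $y_s$, and is outside the part containing $x'$, so $z_2x'$ is an
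edge. In both cases the kit contains a link from $x$ to $x'$. The case
$x\notin L_0$ is symmetric, using the kit for $(*,x')$.

Every kit has at most six vertices, and the vertices of $L_0$ own $f^2+2f$
requests. By Lemmas~\ref{core} and~\ref{size}, we obtain in polynomial time a
core of size at most $f+(f^2+2f)26^J$, where $J=O((\log 2f)^{3/4})$.
\end{proof}

Finally, we show that the quadratic factor is needed.

\begin{proof}[Proof of Theorem~\ref{ThC}]
The parts of $D$ are $X=\{x_{i,j}:1\le i,j\le s\}$ and
$Y=\{a_1,\dots,a_s,b_1,\dots,b_s\}$. View $X$ as a square array. The successors
of $a_i$ are the vertices in row $i$, and the successors of $b_j$ are the
vertices outside column $j$. All other edges go from $X$ to $Y$.

For any $i$ and $j$, let $S_{i,j}=(Y-\{a_i,b_j\})\cup\{x_{i,j}\}$. A cycle
avoiding $S_{i,j}$ would have length $4$ and would contain a successor of $a_i$
that is a predecessor of $b_j$. The only such vertex is $x_{i,j}$. Hence
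$S_{i,j}$ is a transversal of size $2s-1$.

Now let $S$ be any transversal. Suppose that $S$ omits $p$ of the vertices
$a_i$ and $p'$ of the vertices $b_j$, and let $t=\max\{p,p'\}$. For $i\ne i'$,
the vertices $a_i$ and $a_{i'}$ form a $4$-cycle with any vertex of row $i$ and
any vertex of row $i'$. Hence $S$ contains at least $p-1$ full rows. Similarly,
it contains at least $p'-1$ full columns. If $t\ge2$, then
$$|S|\ge 2s-2t+(t-1)s=2s-2+(t-1)(s-2)\ge2s-1.$$
If $t\le1$, then $|S|\ge2s-2$, and equality requires $S=Y-\{a_i,b_j\}$ for some
$i$ and $j$. That set misses the cycle through $a_i,x_{i,j},b_j,x_{i',j'}$ in
order, where $i'\ne i$ and $j'\ne j$. Thus $\tau(D)=2s-1$.

Each of the $s^2$ vertices of $X$ therefore lies in a minimum transversal.
Deleting any one of them lowers $\tau$, so every induced subdigraph with
$\tau=2s-1$ contains all of $X$.
\end{proof}

\bigskip
The error term in Theorem~\ref{ThA} comes from $j_0$, the number of layers
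needed before Lemma~\ref{reroute} finds a wide gap. We do not know whether
cores of size $k(\log 2k)^{O(1)}$ exist for all fixed $\alpha$ and $q$. The
proof also does not extend directly to feedback sets of edges.
Theorem~\ref{ThD}(b) removes the owner of a blocked request at unit cost, and
this may be much more expensive when only edges can be deleted.

\end{document}
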